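\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAA}{Theorem A$'$}

\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\RB}{\mathcal{RB}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tors}{\mathrm{Tor}_1^{\z}}
\newcommand{\half}{\big[\tfrac{1}{2}\big]}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Lan}{\langle\!\langle}
\newcommand{\Ran}{\rangle\!\rangle}
\newcommand{\arr}{\rightarrow}
\newcommand{\larr}{\longrightarrow}

\begin{document}

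\title[The third homology of $\SL_2$ of discrete valuation rings]
{The third homology of $\SL_2$ of discrete valuation rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a discrete valuation ring $A$ with fraction field $F$ and sufficiently large residue field $k$,
Hutchinson, Mirzaii and Mokari established the exact sequence
\[
H_3(\SL_2(A),\z\half)\arr H_3(\SL_2(F),\z\half)\arr \RP_1(k)\half\arr 0.
\]
We give a short proof which uses neither characters nor algebraic $K$-theory. From three instances of
the five-term relation we show that the cokernel of the map $\RP_1(A)\half\arr\RP_1(F)\half$ of refined
scissors congruence groups is $\RP_1(k)\half\oplus(1+\mmm_A)\half$, and the sequence follows.
\end{abstract}
\maketitle

\section*{Introduction}

This article gives a direct proof of the localization theorem for the third homology of $\SL_2$.

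Fix a discrete valuation ring $A$, and write $F$ for its fraction field, $\mmm_A$ for its maximal ideal
and $k$ for its residue field. A field is called \emph{sufficiently large} if it is infinite, or has
$p^d$ elements with $(p-1)d>6$. The result in question (Theorem \ref{mainthm} below) is due to
Hutchinson, Mirzaii and Mokari \cite[Theorem A]{HMM}.

\begin{thmA}
If $k$ is sufficiently large, the inclusion $A\arr F$ and the residue map $\Delta_\pi$ attached to a
uniformizer $\pi$ give an exact sequence of $\z[A^\times/(A^\times)^2]$-modules
\[
H_3(\SL_2(A),\z\half)\arr H_3(\SL_2(F),\z\half)\overset{\Delta_\pi}{\larr}\RP_1(k)\half\arr 0.
\]
\end{thmA}

Here $\RP_1$ is Hutchinson's refinement \cite{H-complex,H-refined} of the scissors congruence group of
Dupont and Sah \cite{dupont-sah}. Earlier, Hutchinson \cite{H-local} had obtained the sequence, with
injectivity on the left, for a class of rings in which all elements of $1+\mmm_A$ are squares.

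The proof in \cite{HMM} has two parts. The coinvariants of the homology are identified with
indecomposable $K_3$ and treated by the localization sequences of Quillen and Milnor $K$-theory. What
remains is reduced to a comparison between the kernels of a reduction map and a specialization map,
which is made one character of $A^\times/(A^\times)^2$ at a time. Characters trivial on some
$1+\mmm_A^n$ are handled by the proofs of two theorems of \cite{H-Q}. The others need a case analysis
of the symbols $[u]$, $u\in1+\mmm_A$, by the values of the character and the parity of the
\emph{level} of $u$, that is, the valuation of $1-u$.

We replace both parts by the calculation of one cokernel (Theorem \ref{coker} below).

\begin{thmAA}
If $k$ has at least five elements, there is an exact sequence
\[
\RP_1(A)\half\arr\RP_1(F)\half\arr\RP_1(k)\half\oplus(1+\mmm_A)\half\arr 0.
\]
\end{thmAA}

The new point is that only units of level one need to be studied. For these, the class of
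$\lan\pi\ran[u]$ in the cokernel is additive in $u$ and fixed by $A^\times$. This gives the second
summand. It also forces the class of $\lan\pi\ran[a]$, where $a$ and $1-a$ are units, to depend only on
the residue of $a$, which gives the first summand.

We quote three results of Hutchinson, all of which precede \cite{HMM} and are also used there: the
refined Bloch-Wigner sequence, the presentation of $\RP_1\half$ of a field, and the existence of the
specialization map. Some of our techniques are borrowed as well. Inverting a specialization map by
lifting generators, using the five-term relation of two congruent units, and using the key identity to
show that principal units act trivially, all occur in \cite[Section 3]{H-Q} and in \cite{HMM}. The
comparison of $A$ with $F$ by generators and relations goes back, for $K_2$, to Dennis and Stein
\cite{dennis-stein}.

\medskip\noindent
{\bf Remark.}
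In \cite{HMM}, Theorem A is applied to the second homology of the congruence subgroup
$\Gamma_0(\mmm_A)$. We do not revisit that application, nor the question whether the first map of
Theorem A is injective.

\subsection*{Overview of the article}
Section \ref{review} states the quoted results and derives the identities we need from the
presentation. Section \ref{dvr} proves Theorem A$'$ and deduces Theorem A.

\subsection*{Terminology and Notation}
Rings are commutative and unital, and $X\half:=X\otimes_\z\z\half$ for an abelian group $X$. For a
ring $B$ we put
\[
\WW_B:=\{x\in B^\times: 1-x\in B^\times\},\qquad \RR_B:=\z[B^\times/(B^\times)^2].
\]
The square class of $x\in B^\times$ is written $\lan x\ran$, and $\Lan x\Ran:=\lan x\ran-1$. The group
of roots of unity of $B$ is $\mu(B)$.

\section{Review: Refined scissors congruence groups}\label{review}

\subsection{The refined Bloch-Wigner sequence}

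Let $B$ be a field or a local domain. The $\RR_B$-module $\RP(B)$ has generators $[x]$, $x\in\WW_B$,
and one \emph{five-term relation}
\[
Y_{x,y}:\quad [x]-[y]+\lan x\ran[u]-\lan x(1-x)\ran[uw]+\lan 1-x\ran[w]=0,
\qquad u=\frac yx,\quad w=\frac{1-x}{1-y},
\]
for each pair with $x,y,y/x\in\WW_B$. Note that $uw=(1-x^{-1})/(1-y^{-1})$. The signs are those of
\cite[Section 2]{H-local}, to which we refer for the definitions in this subsection. There are
$\RR_B$-homomorphisms
\begin{align*}
\lambda_1&:\RP(B)\arr\RR_B, & [x]&\mapsto\Lan x\Ran\Lan 1-x\Ran,\\
\lambda&:\RP(B)\half\arr(B^\times\wedge B^\times)\half, & [x]&\mapsto x\wedge(1-x),
\end{align*}
where square classes act trivially on the target of $\lambda$. The \emph{refined scissors congruence
group} is $\RP_1(B):=\ker\lambda_1$. With $2$ inverted, the \emph{refined Bloch group} $\RB(B)\half$ is
the kernel of $\lambda$ on $\RP_1(B)\half$.

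Put $\psi_1(x):=[x]+\lan-1\ran[x^{-1}]$. Then $\lambda_1(\psi_1(x))=-(1+\lan-1\ran)\Lan x\Ran$, and so
\begin{equation}\label{g}
g(x):=(1+\lan-1\ran)[x]+\Lan 1-x\Ran\psi_1(x)\in\RP_1(B).
\end{equation}

Conjugation by $\GL_2(B)$ makes the homology of $\SL_2(B)$ an $\RR_B$-module.

\begin{thm}[{\cite{H-complex}, \cite[Theorem 3.22]{H-local}}]\label{BW}
For a local domain $B$ (possibly a field) with sufficiently large residue field, there is an exact
sequence of $\RR_B$-modules, natural in $B$,
\[
0\arr\tors(\mu(B),\mu(B))\half\arr H_3(\SL_2(B),\z\half)\arr\RB(B)\half\arr0.
\]
\end{thm}

The surjection here comes from a natural map $H_3(\SL_2(B),\z)\arr\RP_1(B)$.

\subsection{Generators and relations}

Let $E$ be a field with at least four elements. Let $\widetilde{\RP}(E)$ be the quotient of $\RP(E)$ by
the submodule generated by the $\psi_1(x)$, let $\widetilde{\RP}_1(E)$ be the image of $\RP_1(E)$ in
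it, and put
\[
\MM(E):=\widetilde{\RP}(E)\half\big/\Lan-1\Ran\widetilde{\RP}(E)\half .
\]
So $\MM(E)$ is the $\RR_E\half$-module with generators $[x]$, $x\in\WW_E$, and relations
\[
Y_{x,y},\qquad \lan-1\ran[x]=[x],\qquad [x^{-1}]=-[x].
\]

\begin{thm}[{\cite[Corollaries 4.4, 4.5]{H-dv}; see also \cite[Section 2]{H-Q}}]\label{pres}
The natural maps $\RP_1(E)\half\arr\widetilde{\RP}_1(E)\half\arr\MM(E)$ are isomorphisms.
\end{thm}

We identify these three modules. Since $\lambda(\psi_1(x))=x\wedge(-x)=0$, the map $\lambda$ is given
on $\MM(E)$ by the same formula as before, and its kernel there is $\RB(E)\half$.

\subsection{The specialization homomorphism}

Let $v$ be the valuation of $F$, and write $\bar a\in k$ for the residue of $a\in A$. Assume
$|k|\geq4$, and set $[1]:=0$.

\begin{prp}[{\cite[Section 5 and Appendix A]{H-dv}}]\label{spec}
There is an $\RR_F$-homomorphism
\[
S_v:\widetilde{\RP}(F)\arr\RR_F\otimes_{\RR_A}\widetilde{\RP}(k)
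\]
such that $S_v([a])=1\otimes[\bar a]$ for $a\in A^\times$. It maps $\widetilde{\RP}_1(F)$ into
$\RR_F\otimes_{\RR_A}\widetilde{\RP}_1(k)$.
\end{prp}

We will not need the values of $S_v$ on the other generators. Fix a uniformizer $\pi$. The elements
$1,\lan\pi\ran$ are a basis of $\RR_F$ over $\RR_A$, and we let $\delta_\pi$ be the
$\lan\pi\ran$-coordinate of $S_v$. It induces an $\RR_A$-homomorphism $\delta_\pi:\MM(F)\arr\MM(k)$ with
\begin{equation}\label{delta}
\delta_\pi([a])=0,\qquad \delta_\pi(\lan\pi\ran[a])=[\bar a]\qquad(a\in A^\times).
\end{equation}
As in \cite{HMM}, the residue map $\Delta_\pi$ is the composite
\[
H_3(\SL_2(F),\z)\arr\widetilde{\RP}_1(F)\overset{\delta_\pi}{\larr}\widetilde{\RP}_1(k).
\]

\subsection{The key identity}

We use the following idempotents of $\RR_F\half$:
\[
e_x:=\tfrac12(1-\lan x\ran)\quad(x\in F^\times),\qquad p_x:=e_x(1-e_{1-x})\quad(x\in\WW_F).
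\]
Thus $p_x$ projects onto the part of a module where $\lan x\ran=-1$ and $\lan1-x\ran=1$. On $\MM(F)$ we
have $\lan1-x^{-1}\ran=\lan x\ran\lan1-x\ran$. Hence, as operators on $\MM(F)$,
\begin{equation}\label{idem}
p_{1/x}=e_xe_{1-x},\qquad p_x+p_{1/x}=e_x .
\end{equation}

The next lemma is the form taken in $\MM(F)$ by results of Hutchinson \cite[Section 3]{H-refined}; the
constant $C$ originates with Suslin \cite{suslin}. The proof in $\MM(F)$ is short, so we include it.

\begin{lem}\label{key}
The element $C:=[z]+[1-z]\in\MM(F)$ is independent of $z\in\WW_F$, and
\[
{\rm (i)}\ \ p_z[z]=p_zC,\qquad {\rm (ii)}\ \ p_{1-z}[z]=0,\qquad
{\rm (iii)}\ \ e_z[z]=\lan1-z\ran e_zC .
\]
\end{lem}
\begin{proof}
The sum of $Y_{x,y}$ and $Y_{1-x,1-y}$ says that $[x]+[1-x]=[y]+[1-y]$. Adding the expressions for $C$
at $z$, $1/(1-z)$ and $1-z^{-1}$ gives $3C=0$.

We claim that $e_ze_{1-z}([z]-[1-z])=0$. Put $d=1-z+z^2$. If $d=0$, then $z=-(1-z)^2$ and $e_z$ acts as
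zero. Otherwise take $x=z/d$ and $y=z^2/d$, so that $u=z$, $w=1-z$ and $\lan1-x\ran=\lan xz\ran$. Half
the sum of $Y_{x,y}$ and $Y_{y,x}$ is
\[
\lan x\ran e_u[u]-\lan x(1-x)\ran e_{uw}[uw]+\lan1-x\ran e_w[w]=0.
\]
Multiplying by $\lan x\ran e_ue_w$ proves the claim, because $e_ue_we_{uw}=0$.

Now $[z]-[1-z]=2[z]-C=2([z]+C)$, so $p_{1/z}[z]=-p_{1/z}C$ by \eqref{idem}. Replacing $z$ by $1/z$
gives (i), and (i) for $1-z$ gives (ii). Finally $e_z[z]=(p_z-p_{1/z})C=\lan1-z\ran e_zC$.
\end{proof}

\section{The localization sequence for the third homology of
\texorpdfstring{$\SL_2$}{SL2}}\label{dvr}

Our goal in this section is the following.

\begin{thm}\label{mainthm}
If $k$ is sufficiently large, then the sequence of $\RR_A$-modules
\[
H_3(\SL_2(A),\z\half)\arr H_3(\SL_2(F),\z\half)\overset{\Delta_\pi}{\larr}\RP_1(k)\half\arr 0
\]
is exact.
\end{thm}

Until Subsection \ref{final} we assume only that $|k|\geq5$.

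\subsection{The cokernel}

Let $N\subseteq\MM(F)$ be the $\RR_A\half$-submodule generated by the $[a]$ with $a\in\WW_A$. It
contains $C$. It is exactly the image of $\RP_1(A)\half$: it contains the image of all of
$\RP(A)\half$, and the element $g(a)$ of \eqref{g} maps to $2[a]$. We study the $\RR_A\half$-module
\[
Q:=\MM(F)/N .
\]
Note that $\lan\pi\ran$ need not preserve $N$. Every multiplication by $\lan\pi\ran$ below takes place
in $\MM(F)$, before passing to $Q$.

Put $U:=1+\mmm_A$, and let $U^*:=\{u\in U:v(1-u)=1\}$ be the set of units of level one. Let
$\tau:\MM(F)\arr A^\times\half$ be the composite of $\lambda$ with the homomorphism
$x\wedge y\mapsto x^{v(y)}y^{-v(x)}$. It is invariant under all square classes, and
\begin{equation}\label{tau}
\tau([a])=1\quad(a\in\WW_A),\qquad \tau([u])=u\quad(u\in U^*).
\end{equation}
Theorem \ref{mainthm} will be deduced from this precise form of Theorem A$'$.

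\begin{thm}\label{coker}
The map $(\delta_\pi,\tau)$ induces an isomorphism $Q\simeq\MM(k)\oplus U\half$.
\end{thm}

The inverse will be built from the following elements of $Q$:
\[
s(a):=\lan\pi\ran[a]+N\quad(a\in\WW_A),\qquad h(u):=\lan\pi\ran[u]+N\quad(u\in U^*).
\]

\subsection{Units of level one}

The complement of $U^*$ in $U$ is the subgroup $1+\mmm_A^2$, of index $|k|\geq5$. Therefore
\begin{equation}\label{generic}
\text{for any $z_1,\dots,z_4\in U$ there is $u\in U$ with $z_1u,\dots,z_4u\in U^*$.}
\end{equation}

\begin{lem}\label{additive}
The elements $h(u)$ are fixed by $U$, and $h$ extends to a homomorphism $h:U\half\arr Q$.
\end{lem}
\begin{proof}
Let $u\in U^*$. Since $\lan\pi(1-u)\ran\in\RR_A$ and $C\in N$, Lemma \ref{key}(iii) gives
\begin{equation}\label{self}
e_uh(u)=0 .
\end{equation}
Suppose that $u,w,uw\in U^*$, and put $a=(1-u)/(1-uw)$. Then $a$ and $1-a=u(1-w)/(1-uw)$ are units, so
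$a,wa\in\WW_A$. The relation $Y_{u,uw}$ reads
\[
[u]-[uw]+\lan u\ran[w]=\lan1-u\ran\big(\lan u\ran[wa]-[a]\big).
\]
After multiplication by $\lan\pi\ran$ the right side lies in $N$. Thus
\begin{equation}\label{cocycle}
h(uw)=h(u)+\lan u\ran h(w).
\end{equation}
Exchanging $u$ and $w$ and subtracting, we get $e_uh(w)=e_wh(u)$. Multiplying by $e_u$ and using
\eqref{self} gives $e_uh(w)=0$. So $u$ fixes $h(w)$ whenever $u,w,uw\in U^*$. Given $w\in U^*$ and
$z\in U$, choose $u$ with $u,uw,zu,zuw\in U^*$ by \eqref{generic}. Then $u$ and $zu$ fix $h(w)$, and
hence so does $z$.

Now \eqref{cocycle} says that $h(uw)=h(u)+h(w)$ if $u,w,uw\in U^*$, and the extension is standard. For
$z\in U$ choose $u$ with $u,zu\in U^*$, and put $\tilde h(z):=h(zu)-h(u)$. Two choices $u,u'$ with
$zuu'\in U^*$ give the same value, as
\[
h(zu)+h(u')=h(zuu')=h(zu')+h(u).
\]
By \eqref{generic}, any two choices can be compared in this way with a third. Clearly $\tilde h=h$ on
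$U^*$, and choosing $u$ with $u,z'u,zz'u\in U^*$ shows that $\tilde h(zz')=\tilde h(z)+\tilde h(z')$.
As $2$ is invertible on $Q$, the map $\tilde h$ extends to $U\half$.
\end{proof}

\begin{lem}\label{congruent}
The elements $h(u)$ are fixed by $A^\times$, and $s(a)$ depends only on $\bar a$.
\end{lem}
\begin{proof}
Let $a,b\in\WW_A$ with $v(a-b)=1$, and put $u=b/a$, $w=(1-a)/(1-b)$. Then $u,w,uw\in U^*$, because
\[
1-u=\frac{a-b}{a},\qquad 1-w=\frac{a-b}{1-b},\qquad 1-uw=\frac{a-b}{a(1-b)} .
\]
Multiply $Y_{a,b}$ by $\lan\pi\ran$ and substitute $h(uw)=h(u)+h(w)$. The result is
\begin{equation}\label{difference}
s(a)-s(b)=\lan a\ran\Lan1-a\Ran h(u)+\lan1-a\ran\Lan a\Ran h(w).
\end{equation}
Apply $p_ap_b$. The left side vanishes, since $p_ap_b[a]=p_ap_bC=p_ap_b[b]$ by Lemma \ref{key}(i). The
right side is fixed by $u$ and $w$, so $p_b$ acts on it as $p_a$ does, and it becomes $-2p_ah(w)$.
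Hence $p_ah(w)=0$.

Every pair $(a,w)\in\WW_A\times U^*$ occurs here: take $b=1-(1-a)/w$. So
$e_ah(w)=(p_a+p_{1/a})h(w)=0$ for all such pairs. Thus $h(w)$ is fixed by $\WW_A\cup U=A^\times$.

The right side of \eqref{difference} is therefore zero, and $s(a)=s(b)$ when $v(a-b)=1$. If
$v(a-b)>1$, then $s(a)=s(a+\pi)=s(b)$.
\end{proof}

\subsection{Lifting from the residue field}

\begin{lem}\label{lift}
There is an $\RR_A$-homomorphism $s:\MM(k)\arr Q$ sending $[\bar a]$ to $s(a)$ for all $a\in\WW_A$.
\end{lem}
\begin{proof}
We first show that each $z\in U$ fixes every $s(a)$. Put $c:=\lan\pi\ran C+N\in Q$. Since
$s(a)=s(az)$, parts (ii) and (iii) of Lemma \ref{key} give
\[
0=e_{az}\,p_{1-a}\,s(a)=p_{1-a}\,e_{az}\,s(az)=\lan1-az\ran\,p_{1-a}\,e_{az}\,c .
\]
As $\lan a\ran p_{1-a}=p_{1-a}$, this says that $p_{1-a}e_zc=0$. The set $\WW_A$ is stable under
$a\mapsto1-a$ and $a\mapsto1/a$, so \eqref{idem} gives $e_ae_zc=0$ for all $a\in\WW_A$. By Lemma
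\ref{key}(iii) again, $e_ze_as(a)=0$ for all $a\in\WW_A$. Since $e_z=e_z(e_a+e_{az})$, we conclude that
\[
e_zs(a)=e_ze_as(a)+e_ze_{az}s(az)=0 .
\]

As $A^\times/U=k^\times$, the submodule of $Q$ generated by the $s(a)$ is thus an $\RR_k\half$-module.
If $\bar a\neq\bar b$ lie in $\WW_k$, all five arguments of $Y_{a,b}$ lie in $\WW_A$ and reduce to
those of $Y_{\bar a,\bar b}$. So the $s(a)$ satisfy the five-term relations of $\MM(k)$. They inherit
the other two families of relations from $\MM(F)$ as well.
\end{proof}

\subsection{Generators of the cokernel}

\begin{lem}\label{generate}
The map $s+h:\MM(k)\oplus U\half\arr Q$ is surjective.
\end{lem}
\begin{proof}
Let $L\subseteq\MM(F)$ be the $\RR_A\half$-submodule generated by $N$, $\lan\pi\ran N$ and the
$\lan\pi\ran[u]$, $u\in U^*$. Since $A^\times$ fixes each $h(u)$, the image of $s+h$ contains $L/N$. We
show that $L=\MM(F)$.

Note that $\RR_F\half C\subseteq N+\lan\pi\ran N\subseteq L$. For $u\in U^*$ we have
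$\lan1-u\ran[u]\in L$, and
\[
[u]-\lan1-u\ran[u]=2e_{1-u}\big(C-[1-u]\big)\in\RR_F\half C
\]
by Lemma \ref{key}(iii). So $[u]\in L$. Hence $L$ is stable under $\lan\pi\ran$, and is an
$\RR_F\half$-submodule.

Next, $[x]\in L$ for all nonzero $x\in\mmm_A$, by induction on $v(x)$. If $v(x)=1$, then
$[x]=C-[1-x]$ with $1-x\in U^*$. If $v(x)>1$, the relation $Y_{\pi,x}$ expresses $[x]$ in terms of
\[
[\pi],\quad [x/\pi],\quad [wx/\pi],\quad [w],\qquad\text{where } w=\frac{1-\pi}{1-x}\in U^*,
\]
and these lie in $L$. Any other $x\in\WW_F$ lies in $\WW_A$, or has $1-x\in\mmm_A$ or
$x^{-1}\in\mmm_A$. Since $[x]=C-[1-x]=-[x^{-1}]$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coker}]
By \eqref{delta} and \eqref{tau}, the map $(\delta_\pi,\tau)$ vanishes on $N$, and the induced map
$Q\arr\MM(k)\oplus A^\times\half$ satisfies
\[
s(a)\mapsto([\bar a],1)\quad(a\in\WW_A),\qquad h(u)\mapsto(0,u)\quad(u\in U^*).
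\]
It is $\RR_A$-linear, with trivial action on $A^\times\half$, and $U^*$ generates $U$. So its composite
with $s+h$ is the inclusion of $\MM(k)\oplus U\half$. Since $s+h$ is surjective, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}\label{final}

A sufficiently large field has more than five elements, so Theorem \ref{coker} applies. Every root of
unity of $F$ has valuation zero, so $\mu(A)=\mu(F)$. By Theorem \ref{BW} for $A$ and for $F$, it is
therefore enough to prove the exactness of
\[
\RB(A)\half\arr\RB(F)\half\overset{\delta_\pi}{\larr}\MM(k)\arr0 .
\]

The composite is zero because $\delta_\pi(N)=0$. For $a\in\WW_A$, the element $\Lan\pi\Ran[a]$ lies in
$\ker\lambda=\RB(F)\half$, and $\delta_\pi$ sends it to $[\bar a]$. Being $\RR_A\half$-linear, the
second map is thus surjective.

Finally, let $\beta\in\RB(F)\half$ satisfy $\delta_\pi(\beta)=0$. As $\tau$ factors through $\lambda$,
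we also have $\tau(\beta)=1$. By Theorem \ref{coker}, $\beta$ lies in $N$, so it is the image of some
$\alpha\in\RP_1(A)\half$. Now $A^\times$ is a direct factor of $F^\times$, so
$A^\times\wedge A^\times\arr F^\times\wedge F^\times$ is injective. Hence $\lambda(\beta)=0$ implies
$\lambda(\alpha)=0$, that is, $\alpha\in\RB(A)\half$. \qed

\end{document}
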